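\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Fairly Allocating Goods with a Nearly Optimal\\ Number of Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, how many value queries a deterministic algorithm needs in order to divide $m$ indivisible goods among $n$ agents with additive utilities so that the result is envy-free up to one good (EF1). We give a polynomial-time algorithm that makes $O(n^2\log^{13} m)$ queries, and we prove that $n(n-1)$ queries are necessary whenever $m\geq 4n$. The previous upper bounds were $O(nm)$, $O(n^5\log^2 m)$, and $O(n^8\log m)$, and the previous lower bound was $\Omega(n\log m)$. We also answer a question of Oh, Procaccia, and Suksompong about agents with unequal entitlements. A weighted EF1 allocation for two agents can be found with $O(\log m)$ queries, but with four or more agents even randomized algorithms need $\Omega(m/\log m)$ queries.
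\end{abstract}

\section{Introduction}

Fair division asks how a resource should be shared among agents who value it differently. When the resource is a collection of indivisible goods, such as the contents of a house left to several heirs, it may be impossible to prevent one agent from preferring the share of another. The usual remedy is \emph{envy-freeness up to one good (EF1)}, which tolerates envy as long as it disappears once a single good is taken out of the envied share \citep{LMMS04,Bud11}. With additive utilities, an EF1 allocation is easy to find: the agents take turns picking their favorite remaining good. This presupposes, however, that each of the $n$ agents has examined each of the $m$ goods.

\citet{OPS21} asked how much of this effort can be saved by \emph{value queries}, each of which reveals one agent's utility for an entire set of goods. They showed that $O(\log m)$ queries are enough for two or three agents with additive utilities. For general $n$ they proved an upper bound of $O(nm)$ and a lower bound of $\Omega(n\log m)$, and left the gap open. They also asked whether logarithmically many queries suffice when the agents have unequal entitlements, a question that they could not answer even for two agents.

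Two recent papers have narrowed the gap. \citet{DI26} compute an EF1 allocation with $O(n^5\log^2 m)$ queries, and \citet{LLTZ26} do so with $O(n^8\log m)$ queries, which is optimal for each fixed $n$. The dependence on the number of agents, on the other hand, was only known to lie between $n$ and $n^5$. In particular, for $m\leq n^4$ none of these bounds improves on simply asking for all $nm$ utilities.

The definition of EF1 consists of $n(n-1)$ conditions, one for each ordered pair of agents. We show that this count is the right answer up to polylogarithmic factors. Finding an EF1 allocation therefore costs about as many queries as showing each of its bundles to each agent once.

\renewcommand{\arraystretch}{1.4}
\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
Setting & Lower bound & Upper bound \\ \hline\hline
EF1, earlier work & $\Omega(n\log m)$ & $O(\min\{nm,\ n^5\log^2 m,\ n^8\log m\})$ \\ \hline
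EF1, this paper & $n(n-1)$ (Th.~\ref{thm:lower}) & $O(n^2\log^{13}m)$ (Th.~\ref{thm:upper}) \\ \hline
Weighted EF1, $n=2$ & $\Omega(\log m)$ & $O(\log m)$ (Th.~\ref{thm:two}) \\ \hline
Weighted EF1, $n\geq 4$ & $\Omega(m/\log m)$ (Th.~\ref{thm:four}) & $nm$ \\ \hline
\end{tabular}
\caption{Value queries for additive utilities. The lower bounds assume that $m$ is large enough relative to $n$. Entries without a theorem number are from the papers cited in the text.}
\label{table:summary}
\end{table}

\subsection{Our Results}

In Sections~\ref{sec:lanes} and~\ref{sec:equal} we prove our main result: a deterministic polynomial-time algorithm computes an EF1 allocation for any number of agents with additive utilities using $O(n^2\log^{13}m)$ queries (Theorem~\ref{thm:upper}). Conversely, for $m\geq 4n$, every deterministic algorithm must in the worst case put $n-1$ queries to each agent (Theorem~\ref{thm:lower}). Thus the query complexity is $n^{2+o(1)}$ throughout the range $4n\leq m\leq 2^{n^{o(1)}}$. The algorithm extends to comparison queries and to cancelable utilities. We have not optimized the logarithmic factors, and for fixed $n$ the bound of \citet{LLTZ26} remains better.

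The algorithm arranges the unallocated goods into sequences, which we call \emph{lanes}, and looks for one prefix per agent such that these prefixes are EF1 among themselves. With as many lanes as agents, this is a delicate matching problem, since an error in one lane can affect every other lane. Our main idea is to use polylogarithmically many lanes \emph{per agent}, and to let the number of lanes that each agent demands decrease slowly during the search. We prove that solutions with different demands are comparable in all but a few lanes, where the number of exceptions is controlled by the number of lanes in which the search is making progress (Lemma~\ref{lem:compare}). As a result, polylogarithmically many rounds of parallel binary search suffice. A suitable construction of the lanes guarantees that the chosen prefixes contain an inverse polylogarithmic fraction of the goods, so the procedure has to be repeated only polylogarithmically many times.

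In Section~\ref{sec:unequal} we turn to unequal entitlements, where the analogue of EF1 is \emph{weighted envy-freeness up to one good (WEF1)}. For two agents, $O(\log m)$ queries suffice regardless of the weights (Theorem~\ref{thm:two}). For four or more agents, $\Omega(m/\log m)$ queries are necessary, even for randomized algorithms and binary utilities (Theorem~\ref{thm:four}). So although EF1 and WEF1 allocations can both be found by letting the agents take turns, their query complexities are exponentially far apart. Table~\ref{table:summary} collects the bounds.

\subsection{Related Work}

The closest papers are the three mentioned above. \citet{DI26} combine an almost integral consensus division with envy cycle elimination. \citet{LLTZ26}, whose algorithm uses only comparisons and also handles chores, assign prefixes of $n-1$ balanced bundles, and locate them by grouping items and exploiting a monotonicity property of the solutions. Comparison queries were introduced to this problem by \citet{BLLST24} and studied further by \citet{YS26}. \citet{Feige25} studies the number of bits of communication needed for fair allocation, and \citet{PR20} prove an exponential query lower bound for a stronger relaxation of envy-freeness. WEF1 is due to \citet{CISZ21}, who showed that it can always be achieved for additive utilities.

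For a divisible cake, \citet{Pro09} proved that envy-freeness requires $\Omega(n^2)$ queries, and polynomial upper bounds were obtained recently by \citet{MS26} in expectation and by \citet{Aziz26} in the worst case. The latter protocol relies on a routine that trims $n$ pieces for $n$ agents with $O(n^5\log n)$ queries. Like our search, this routine uses shared grids and medians, although it works with as many pieces as agents.

Several of our ingredients are borrowed. The rule that decides who wins a lane is the moving knife of \citet{DS61}, and preparing more pieces than there are agents goes back to \citet{BT95}. Our equilibria are a form of stable matching with contracts \citep{GS62,HM05}: Lemma~\ref{lem:exist} is deferred acceptance, and Lemma~\ref{lem:compare} is a quantitative version of the usual comparative statics for such markets. The way we combine partial allocations (Lemma~\ref{lem:combine}) is due to \citet{BB18}. Finally, our algorithm for two weighted agents repeatedly halves a shared block of goods, as in the work of \citet{AG21} and \citet{DI26}.

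\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. The agents are $a_1,\dots,a_n$, and $G$ is a set of $m\geq 2$ goods. Agent $a_i$ has utility $u_i(g)\geq 0$ for each good $g$, and utility $u_i(S)=\sum_{g\in S}u_i(g)$ for each \emph{bundle} $S\subseteq G$. Utilities are \emph{binary} if every $u_i(g)$ is $0$ or $1$. An algorithm learns about the utilities only through value queries, each of which names an agent $a_i$ and a bundle $S$ and returns $u_i(S)$. Queries may depend on earlier answers. Algorithms are deterministic unless we say otherwise.

A \emph{partial allocation} is a tuple $(G_1,\dots,G_n)$ of disjoint bundles, and it is an \emph{allocation} if the bundles cover $G$. Agent $a_i$ \emph{envies} $a_k$ if $u_i(G_i)<u_i(G_k)$.

\begin{definition}
A partial allocation $(G_1,\dots,G_n)$ is
\begin{itemize}
\item \emph{EF1} if, whenever $a_i$ envies $a_k$, some $g\in G_k$ satisfies $u_i(G_i)\geq u_i(G_k\setminus\{g\})$;
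\item \emph{ordered} if it is EF1 and no agent envies an agent with a higher index;
\item \emph{WEF1} with respect to known weights $w_1,\dots,w_n>0$ if, for all $i,k$ with $G_k\neq\emptyset$, some $g\in G_k$ satisfies $u_i(G_i)/w_i\geq u_i(G_k\setminus\{g\})/w_k$.
\end{itemize}
\end{definition}

We need two known tools. The first is the \emph{envy cycle elimination} of \citet{LMMS04}. Given an EF1 partial allocation and the values $u_i(G_k)$, one can reassign the bundles in polynomial time so that EF1 is preserved and the envy relation becomes acyclic. Some agent is then envied by nobody, and giving her any unallocated good again preserves EF1.

The second tool is the observation of \citet{BB18} that two EF1 partial allocations can be merged if their envy points in opposite directions.

\begin{lemma}
\label{lem:combine}
Let $(G_1,\dots,G_n)$ be an EF1 partial allocation in which no agent envies an agent with a lower index, and let $(S_1,\dots,S_n)$ be an ordered partial allocation of other goods. Then $(G_1\cup S_1,\dots,G_n\cup S_n)$ is EF1.
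\end{lemma}

\begin{proof}
For any $i\neq k$, agent $a_i$ envies $a_k$ in at most one of the two partial allocations. If she does, remove from $a_k$'s bundle a good that eliminates this envy. Adding the two resulting inequalities gives the claim.
\end{proof}

\section{Lanes and Thresholds}
\label{sec:lanes}

This section develops a method for finding ordered partial allocations with few queries. The only property of the utilities that it uses is that adding goods to a bundle never lowers its utility.

\subsection{Equilibria}

Fix $N$ disjoint sequences of goods, called \emph{lanes}, each of length $M\geq 1$. For a lane $j\in[N]$ and a \emph{position} $x\in[M]$, the \emph{prefix} $(j,x)$ stands for the set $P(j,x)$ of the first $x$ goods of lane $j$. Agent $a_i$ ranks the prefixes lexicographically by the triple
\[
\bigl(u_i(P(j,x)),\ x,\ j\bigr),
\]
where larger is better. This ranking has no ties, and within a lane longer prefixes rank higher. A \emph{threshold} $t_i$ for $a_i$ is a possibly empty set of prefixes that is closed upward in her ranking; we say that she \emph{accepts} the prefixes in $t_i$. Any two thresholds for the same agent are nested. A \emph{profile} $t=(t_1,\dots,t_n)$ specifies a threshold for each agent.

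A \emph{menu} $X=(X_1,\dots,X_N)$ specifies a nonempty set of positions $X_j\subseteq[M]$ for each lane. Given a menu $X$ and a profile $t$, the \emph{stop} of lane $j$ is the smallest $x\in X_j$ such that some agent accepts $(j,x)$. The lane is \emph{won} by the agent of lowest index among those who accept this prefix. If there is no such $x$, then the stop is $\infty$ and the lane has no winner.

\begin{definition}
A profile is a \emph{$d$-equilibrium} of a menu if every agent wins exactly $d$ lanes. We call $d$ the \emph{demand}.
\end{definition}

\begin{lemma}
\label{lem:exist}
For every integer $d$ with $1\leq d\leq N/n$, every menu has a $d$-equilibrium. Its stops and winners can be computed in polynomial time from the agents' utilities for the prefixes in the menu.
\end{lemma}

\begin{proof}
Start with empty thresholds. As long as some agent wins fewer than $d$ lanes, let her accept her best prefix in the menu that she does not yet accept, together with everything that she ranks above it. Such a step affects only one lane, and if the winner of this lane changes, then she is the new winner. Hence no agent ever wins more than $d$ lanes.

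The step is always available. Indeed, if an agent accepted the whole menu, then all $N\geq nd$ lanes would have winners, so every agent would win exactly $d$ lanes. The process ends after at most $nNM\leq nm$ steps.
\end{proof}

We will gradually shorten the lanes. A vector $c\in[M]^N$ of \emph{caps} defines the \emph{full menu} $([c_1],\dots,[c_N])$, and we call the equilibria of this menu \emph{exact} for $c$. The full menu is too large to query, so we approximate it. A \emph{grid} for $c$ is a menu $\Gamma$ with $c_j\in\Gamma_j\subseteq[c_j]$ for all $j$. Cutting $[c_j]$ just after each position in $\Gamma_j$ divides it into intervals, which we call \emph{cells}. A cell is \emph{wide} if it contains at least two positions. Note that the full menu is itself a grid, and that it has no wide cells.

One expects lanes to stop later when the demand is lower. The next lemma says that this is true up to a controlled number of exceptions, even when one of the two outcomes is computed on a grid.

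\begin{lemma}
\label{lem:compare}
Let $\Gamma$ be a grid for $c$, and let $X$ and $X'$ be menus such that both $X_j$ and $X'_j$ contain $\Gamma_j$ and are contained in $[c_j]$. Let $x$ and $x'$ be the vectors of stops under $(X,t)$ and $(X',t')$, respectively. Say that lane $j$ has a \emph{collision} if $x_j$ and $x'_j$ lie in the same wide cell of $\Gamma$, and let $\kappa$ be the number of such lanes. Suppose that
\begin{itemize}
\item under $(X,t)$, every agent wins at most $d$ lanes;
\item under $(X',t')$, agent $a_i$ wins at least $d+1-e_i$ lanes, where $e_i\geq0$ and $\sum_i e_i\leq e$.
\end{itemize}
Then $x_j<x'_j$ holds for at most $(d+1)(\kappa+e)$ lanes.
\end{lemma}

\begin{proof}
Let $H$ be the set of agents $a_i$ with $t'_i\subsetneq t_i$. Every agent $a_k\notin H$ has $t_k\subseteq t'_k$. Consider a lane $j$ without a collision such that
\[
\text{(a) its winner under $(X',t')$ belongs to $H$,}\qquad\text{or}\qquad\text{(b) } x_j<x'_j.
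\]
We claim that under $(X,t)$ this lane is won by an agent in $H$.

For a position $y$, let $\widehat y$ be the last position of its cell, which belongs to both $X_j$ and $X'_j$, and put $\widehat\infty=\infty$. In case (a), the winner $a_i$ under $(X',t')$ also accepts $(j,x'_j)$ under $t$. She therefore accepts $(j,\widehat{x'_j})$ under $t$, so $x_j\leq\widehat{x'_j}$. Thus, in both cases, $x_j$ is finite and $\widehat{x_j}\leq\widehat{x'_j}$.

Let $a_k$ be the winner under $(X,t)$, and suppose that $a_k\notin H$. Then $a_k$ accepts $(j,\widehat{x_j})$ under $t'$, so $x'_j\leq\widehat{x_j}$. The two stops therefore lie in the same cell, and since there is no collision, $x_j=x'_j$. This excludes (b), so (a) holds. But now both $a_i$ and $a_k$ accept $(j,x_j)$ under both profiles. As ties go to the lowest index, we get $i\leq k$ and $k\leq i$, which contradicts $a_i\in H$ and $a_k\notin H$. The claim follows.

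The agents in $H$ win at least $(d+1)|H|-e$ lanes under $(X',t')$, and at most $d|H|$ lanes under $(X,t)$. By case (a) of the claim, $(d+1)|H|-e-\kappa\leq d|H|$, that is, $|H|\leq\kappa+e$. By case (b), the number of lanes with $x_j<x'_j$ is at most $d|H|+\kappa\leq(d+1)(\kappa+e)$.
\end{proof}

In particular, given two exact equilibria for the same caps with different demands, every lane stops at least as late in the one with the lower demand.

\subsection{Searching the Lanes}

Let $\varphi(s)$ be the number of binary digits of an integer $s\geq 0$, with $\varphi(0)=0$. The function $\varphi$ is nondecreasing, and $\varphi(\lfloor s/2\rfloor)=\varphi(s)-1$ for $s\geq1$. From now on we use the parameters
\[
L=\varphi(m),\qquad T=8L^2,\qquad D=10T,\qquad R=1024D^2L^2+1,\qquad N=16nD.
\]
Since the lanes are disjoint, $NM\leq m<2^L$. The \emph{basic grid} for $c$ is given by $\Gamma_j=\{c_j-1,c_j\}\setminus\{0\}$. To \emph{halve} a wide cell with $s$ positions means to add the grid position that splits it into cells with $\lceil s/2\rceil$ and $\lfloor s/2\rfloor$ positions.

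The algorithm aims for caps and a demand such that, in some exact equilibrium, every lane with a winner stops right at its cap. It can reduce the distance between stops and caps in two ways: lowering the caps moves them toward the stops, while lowering the demand moves the stops toward the caps. In each stage, the algorithm estimates the stops for two nearby demands and uses the estimates to decide whether the caps should be lowered.

\begin{framed}
\noindent
\textbf{Algorithm~1} (for $N$ lanes of length $M$)
\medskip

\noindent
\emph{Step~1:} Set $d=D$, and set $c_j=M$ for every lane $j$.
\medskip

\noindent
\emph{Step~2:} Perform $T$ \emph{stages}, each consisting of Steps 2(a)--2(d).
\medskip

\emph{Step~2(a):} Let $\Gamma$ be the basic grid for $c$.
\medskip

\emph{Step~2(b):} Perform $R$ \emph{rounds}. In each round, compute a $(d-1)$-equilibrium and a $(d-3)$-equilibrium of $\Gamma$, and record their stops. Then halve every wide cell that contains one of these stops.
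\medskip

\emph{Step~2(c):} For each lane $j$, take the median of its $R$ stops in the $(d-1)$-equilibria, and let $y_j$ be the minimum of this median and $c_j$. Define $z_j$ in the same way from the $(d-3)$-equilibria.
\medskip

\emph{Step~2(d):} Let $\alpha=\sum_j\varphi(\max\{z_j-y_j,0\})$ and $\beta=\sum_j\varphi(c_j-z_j)$. If $\alpha<\beta$, replace $c$ by $z$. In either case, decrease $d$ by $4$.
\medskip

\noindent
\emph{Step~3:} Compute a $(d-1)$-equilibrium of the basic grid for $c$. For each lane that has a winner, assign to the winner the prefix that ends at the stop.
\end{framed}

All demands that occur lie between $D-4T-1\geq D/2$ and $D$, so the equilibria exist by Lemma~\ref{lem:exist}.

To analyze the algorithm, consider an exact equilibrium for caps $c$, with stops $x$. Write $\bar x_j=\min\{x_j,c_j\}$, and call $c_j-\bar x_j$ the \emph{gap} of lane $j$. A lane is \emph{active} if its gap is positive. The \emph{potential} of the equilibrium is
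\[
\Psi=\sum_{j=1}^N\varphi(c_j-\bar x_j).
\]
If there are $\nu$ active lanes, then $\Psi\leq L\nu$. Exact equilibria appear only in the analysis; the algorithm does not compute them.

\begin{lemma}
\label{lem:stage}
Suppose that a stage begins with caps $c$ and demand $d$, and ends with caps $c'$. Take any exact $d$-equilibrium for $c$, with stops $x$, potential $\Psi$, and $\nu$ active lanes. Take any exact $(d-4)$-equilibrium for $c'$, with stops $x'$ and potential $\Psi'$, and write $\bar x'_j=\min\{x'_j,c'_j\}$. Then:
\begin{enumerate}
\item $\Psi'\leq\Psi-\nu/4$.
\item $\bar x'_j\geq\bar x_j$ for all but at most $\nu/(64L)$ lanes.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix exact equilibria for $c$ with demands $d-2$ and $d-4$, and let $p$ and $q$ be their stops. If $c'=c$, choose the second one so that $q=x'$. By Lemma~\ref{lem:compare}, $x_j\leq p_j\leq q_j$ for every lane. Call lane $j$ \emph{good} if
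\begin{equation}
\label{eq:good}
\bar x_j\leq y_j\leq\bar p_j\leq z_j\leq\bar q_j,
\end{equation}
and \emph{bad} otherwise. Let $b$ be the number of bad lanes.

We begin by bounding $b$. The five terms in \eqref{eq:good} correspond to the demands $d,d-1,\dots,d-4$. Each of the four inequalities thus compares a fixed vector $v\in\{x,p,q\}$ with the median of $R$ grid equilibria, and asserts that the lower demand gives the later stop. Fix one of the inequalities. In each round, apply Lemma~\ref{lem:compare} with $e=0$ to the exact equilibrium behind $v$ and the relevant equilibrium of the current grid. It shows that the recorded stop is on the wrong side of $v_j$ in at most $D\kappa$ lanes, where $\kappa$ is the number of collisions in that round.

If lane $j$ has a collision, then $v_j$ lies in a wide cell. The cell of $c_j$ is not wide, so $x_j\leq v_j<c_j$, and $j$ is one of the $\nu$ active lanes. Moreover, the cell containing $v_j$ is halved at the end of the round. As cells have fewer than $2^L$ positions, this can happen at most $L$ times in each lane. Hence there are at most $L\nu$ collisions over all $R$ rounds, and at most $DL\nu$ recorded stops are on the wrong side. If lane $j$ violates the inequality, then its median is on the wrong side of $v_j$, and so are more than $R/2$ of its recorded stops. Summing over the four inequalities gives $b\leq 8DL\nu/R$, and therefore
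\begin{equation}
\label{eq:bad}
(D+3)b\leq 2Db\leq\frac{\nu}{64L}.
\end{equation}

Next, we bound the smaller of $\alpha$ and $\beta$. In a good lane with gap $s$, the numbers $z_j-y_j$ and $c_j-z_j$ are nonnegative and sum to at most $s$, so one of them is at most $\lfloor s/2\rfloor$. The lane therefore contributes at most $2\varphi(s)-1$ to $\alpha+\beta$ if $s>0$, and nothing if $s=0$. A bad lane contributes at most $2L$. It follows that $\alpha+\beta\leq2\Psi-(\nu-b)+2Lb$, whence
\begin{equation}
\label{eq:min}
\min\{\alpha,\beta\}\leq\Psi-\nu/2+2Lb.
\end{equation}
We now distinguish the two outcomes of Step~2(d).

\begin{itemize}
\item \emph{Case~1}: $\alpha\geq\beta$. Then $c'=c$ and $x'=q$, so $\bar x'_j\geq\bar x_j$ in every lane. The new gap of a good lane is $c_j-\bar q_j\leq c_j-z_j$. Hence $\Psi'\leq\beta+Lb$.

\item \emph{Case~2}: $\alpha<\beta$. Then $c'=z$. Apply the profile behind $p$ to the full menu for $z$. A lane with $p_j\leq z_j$ or $p_j=\infty$ keeps its outcome. Any other lane is bad, and it loses its winner. So no stop moves earlier, and the agents, who used to win $d-2$ lanes each, lose at most $b$ lanes in total. Compare this outcome with the $(d-4)$-equilibrium behind $x'$, using Lemma~\ref{lem:compare} on the full menu for $z$ with $\kappa=0$ and $e=b$. We obtain $x'_j\geq p_j$ for all but at most $Db$ lanes. In every good lane with $x'_j\geq p_j$, we have
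\[
\bar x'_j=\min\{x'_j,z_j\}\geq\bar p_j\geq y_j\geq\bar x_j,
\]
and in particular the new gap is at most $z_j-y_j$. At most $(D+1)b$ lanes remain, so $\Psi'\leq\alpha+L(D+1)b$.
\end{itemize}

In both cases, $\bar x'_j\geq\bar x_j$ fails in at most $(D+1)b$ lanes, which gives the second part by \eqref{eq:bad}. In both cases we also have $\Psi'\leq\min\{\alpha,\beta\}+L(D+1)b$. By \eqref{eq:min} and \eqref{eq:bad}, this is at most $\Psi-\nu/2+\nu/64$, which gives the first part.
\end{proof}

Iterating the lemma yields the guarantees of Algorithm~1.

\begin{lemma}
\label{lem:search}
Let $x^0$ be the vector of stops of any exact $D$-equilibrium for the caps $(M,\dots,M)$. Algorithm~1 makes $O(n^2L^{10})$ queries and assigns at least $D/2$ prefixes to each agent, no two assigned prefixes being in the same lane. Furthermore:
\begin{enumerate}
\item Giving each agent any one of her assigned prefixes results in an ordered partial allocation.
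\item All but at most $nD/16$ of the assigned prefixes $(j,x)$ satisfy $x\geq\min\{x^0_j,M\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every agent is queried on every prefix that enters the grid. A stage starts with at most $2N$ such prefixes, and each round adds at most $2nD$ more. The number of queries is therefore $O(nT(N+RnD))=O(n^2L^{10})$. Each agent is assigned $D-4T-1\geq D/2$ prefixes in Step~3.

For $s=1,\dots,T$, fix an exact equilibrium for the caps and the demand at the end of stage $s$. Let $x^s$ be its stops, $\Psi_s$ its potential, and $\nu_s$ its number of active lanes, and use the same notation with $s=0$ for the given equilibrium. Active lanes have winners, so $\Psi_0\leq LnD<L2^L$. By Lemma~\ref{lem:stage}, $\Psi_{s+1}\leq\Psi_s-\nu_s/4\leq(1-\frac1{4L})\Psi_s$. Consequently
\[
\Psi_T< L2^Le^{-T/(4L)}=L2^Le^{-2L}<1,
\]
which means that $\Psi_T=0$. In other words, $x^T_j\in\{c_j,\infty\}$ for all $j$, where $c$ denotes the final caps.

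Compare this exact equilibrium with the grid equilibrium of Step~3, whose demand is lower by one. No $x^T_j$ lies in a wide cell of the basic grid, so there are no collisions. By Lemma~\ref{lem:compare}, every lane that has a winner in Step~3 stops at $c_j$. If $c_j\geq2$, then position $c_j-1$ is in the basic grid, so no agent accepts $(j,c_j-1)$.

Now give each agent $a_i$ one of her prefixes, and let $S_i$ be the corresponding bundle. Agent $a_i$ accepts her own prefix, so she values it at least as much as any prefix that she does not accept. For $k\neq i$, deleting the last good of $S_k$ leaves either the empty set or a prefix that nobody accepts. Hence $(S_1,\dots,S_n)$ is EF1. If $i<k$, then $a_i$ does not accept $a_k$'s prefix itself, since otherwise $a_k$ would not have won the lane. This proves the first part.

For the second part, note that $\sum_{s=0}^{T-1}\nu_s\leq4\Psi_0\leq4LnD$. By Lemma~\ref{lem:stage}, there are at most $4LnD/(64L)=nD/16$ lanes in which $\bar x^s_j$ ever decreases. In every other lane, $c_j=\bar x^T_j\geq\bar x^0_j=\min\{x_j^0,M\}$.
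\end{proof}

\section{Equal Entitlements}
\label{sec:equal}

We now determine the query complexity of EF1 up to polylogarithmic factors.

\subsection{Upper Bound}

By Lemmas~\ref{lem:combine} and~\ref{lem:search}, we can extend an EF1 partial allocation using any collection of lanes. The remaining danger is that the prefixes contain very few goods, as happens when the valuable goods sit at the front of the lanes. We prevent this by starting each lane with a block of goods that no agent has singled out, and ending it with a block that some agent values highly.

\begin{framed}
\noindent
\textbf{Algorithm~2} (for any number of agents with additive utilities)
\medskip

\noindent
\emph{Step~1:} Start with empty bundles. Throughout, let $Q$ be the set of unallocated goods.
\medskip

\noindent
\emph{Step~2:} While $|Q|\geq2N$, perform Steps 2(a)--2(d).
\medskip

\emph{Step~2(a):} Eliminate all envy cycles. Renumber the agents so that no agent envies an agent with a lower index.
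\medskip

\emph{Step~2(b):} Let $h=\lfloor|Q|/(2N)\rfloor$, and form $2N$ disjoint blocks of $h$ goods from $Q$. One agent after another, let each agent \emph{mark} her $16D$ most valuable blocks among those not yet marked.
\medskip

\emph{Step~2(c):} Pair the $N$ marked blocks with the $N$ unmarked blocks arbitrarily. Turn each pair into a lane of length $M=2h$, with the unmarked block in front.
\medskip

\emph{Step~2(d):} Run Algorithm~1 on these lanes. Add to each agent's bundle the longest prefix assigned to her.
\medskip

\noindent
\emph{Step~3:} Allocate the goods of $Q$ one at a time by envy cycle elimination.
\end{framed}

\begin{lemma}
\label{lem:progress}
Each iteration of Step~2 allocates at least $|Q|/(43D)$ goods.
\end{lemma}

\begin{proof}
Fix an exact $D$-equilibrium for the caps $(M,\dots,M)$, with stops $x^0$, and call lane $j$ \emph{short} if $x^0_j\leq h$. Suppose that $a_i$ wins a short lane. Then she accepts a prefix contained in an unmarked block. She values each of the $16D$ blocks that she marked at least as much as any unmarked block. Hence each of the $16D$ complete lanes containing these blocks is at least as valuable to her as the accepted prefix, and is also longer. She therefore accepts all of these lanes, so all of them have winners.

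Only $nD$ lanes have winners, and different agents mark different blocks. It follows that at most $n/16$ agents win a short lane, so there are at most $nD/16$ short lanes. Every other lane has $\min\{x_j^0,M\}>h$. By the second part of Lemma~\ref{lem:search}, at most $nD/16+nD/16=nD/8$ assigned prefixes have length at most $h$.

Since every agent is assigned at least $D/2$ prefixes, at most $n/4$ agents are assigned only prefixes of length at most $h$. Each of the others receives at least $h+1>|Q|/(2N)$ goods. The number of goods allocated is thus at least
\[
\frac{3n}{4}\cdot\frac{|Q|}{32nD}\geq\frac{|Q|}{43D}.\qedhere
\]
\end{proof}

We can now prove our main theorem.

\begin{theorem}
\label{thm:upper}
For any number of agents with additive utilities, Algorithm~2 returns an EF1 allocation. It runs in polynomial time and makes $O(n^2\log^{13}m)$ queries in the worst case.
\end{theorem}

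\begin{proof}
The partial allocation is EF1 at all times. This holds initially, and envy cycle elimination preserves it. The renumbering in Step~2(a) is possible because the envy relation is acyclic. By Lemma~\ref{lem:search}, the prefixes added in Step~2(d) form an ordered partial allocation, so Lemma~\ref{lem:combine} applies. After Step~3, no good is left.

By Lemma~\ref{lem:progress}, Step~2 has $O(D\log m)=O(L^3)$ iterations. In each of them, Step~2(a) takes $n^2$ queries, Step~2(b) takes at most $2nN=O(n^2L^2)$, and Step~2(d) takes $O(n^2L^{10})$. Step~3 takes $n^2$ queries to evaluate the current bundles, and then $n$ queries for each of fewer than $2N$ goods, since only one bundle changes at a time. The total is $O(n^2L^{13})=O(n^2\log^{13}m)$. Finally, the algorithm computes polylogarithmically many equilibria, each in polynomial time by Lemma~\ref{lem:exist}, and its other operations also take polynomial time.
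\end{proof}

The proof gives two extensions. First, the algorithm does no arithmetic with utilities; it only compares an agent's utilities for bundles on which she has been queried. Suppose that we may only ask whether $u_i(S)\geq u_i(S')$. We may assume that $n\leq m$, as otherwise no queries are needed. Keeping each agent's queried bundles in a sorted list, we can then replace a value query by $O(\log m)$ comparisons, so $O(n^2\log^{14}m)$ comparisons suffice.

Second, beyond monotonicity, additivity enters only in Lemma~\ref{lem:combine}. There we need that $u_i(S)\geq u_i(S')$ and $u_i(U)\geq u_i(U')$ imply $u_i(S\cup U)\geq u_i(S'\cup U')$ for pairwise disjoint $S,S',U,U'$. This also holds for the \emph{cancelable} utilities of \citet{BCFF22}, for which a weak preference between two bundles is preserved when the same new good is added to both. Theorem~\ref{thm:upper} therefore holds for all monotonic cancelable utilities, including budget-additive and unit-demand utilities.

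\subsection{Lower Bound}

The quadratic dependence on $n$ cannot be improved. The reason is that fewer than $n-1$ answers cannot pin down an agent's utilities for the $n-1$ other bundles.

\begin{theorem}
\label{thm:lower}
Let $m\geq4n$. Every deterministic algorithm that computes an EF1 allocation for $n$ agents with additive utilities makes at least $n(n-1)$ queries in the worst case.
\end{theorem}

\begin{proof}
Run the algorithm on the instance in which every agent has utility $1$ for every good, and let $(G_1,\dots,G_n)$ be its output. By EF1, each bundle has $k$ or $k+1$ goods, where $k=\lfloor m/n\rfloor\geq4$.

Suppose that some agent $a_i$ receives at most $n-2$ queries. Consider changing her utility for every good in $G_j$ to $1+\delta_j$, for each $j\neq i$. Her answer to a query $S$ stays the same exactly when $\sum_{j\neq i}\delta_j|S\cap G_j|=0$. This gives at most $n-2$ homogeneous linear equations in $n-1$ unknowns, so there is a nonzero solution. After multiplying it by a suitable scalar, we may assume that $|\delta_j|\leq1$ for all $j\neq i$, and that $\delta_\ell=1$ for some $\ell\neq i$.

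The new utilities are nonnegative and produce the same answers, so the algorithm returns the same allocation. But for every $g\in G_\ell$ we now have
\[
u_i(G_\ell\setminus\{g\})\geq2(k-1)>k+1\geq u_i(G_i),
\]
so this allocation is not EF1. Hence each agent receives at least $n-1$ queries.
\end{proof}

The same argument applies to randomized algorithms that never err, since we can fix their random choices.

\section{Unequal Entitlements}
\label{sec:unequal}

In this section the agents have weights. \citet{CISZ21} showed that a WEF1 allocation can be computed from the $nm$ individual utilities. We show that two agents need to reveal far less than this, whereas four agents must answer almost linearly many queries.

\subsection{Two Agents}

Scale the weights so that $w_1+w_2=1$. We first query $u_1(G)$ and $u_2(G)$. If one of them is zero, giving all goods to the other agent is WEF1. Otherwise, we normalize so that $u_1(G)=u_2(G)=1$. The algorithm maintains a partition $(A,B,C)$ of the goods with $B\neq\emptyset$, and a number $\theta\in[0,1]$, such that
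\begin{equation}
\label{eq:two}
u_1(A)+\theta u_1(B)\geq w_1\geq u_2(A)+\theta u_2(B).
\end{equation}
One may think of $a_1$ as holding $A$ and a $\theta$ fraction of $B$, and of $a_2$ as holding the rest.

\begin{framed}
\noindent
\textbf{Algorithm~3} (for two agents with additive utilities and arbitrary weights)
\medskip

\noindent
\emph{Step~1:} Set $A=C=\emptyset$, $B=G$, and $\theta=w_1$.
\medskip

\noindent
\emph{Step~2:} While $|B|\geq2$, do the following. Split $B$ into parts $B'$ and $B''$ whose sizes differ by at most one. Choose $(\delta',\delta'')\neq(0,0)$ with
\[
\delta'u_1(B')+\delta''u_1(B'')=0\geq\delta'u_2(B')+\delta''u_2(B'').
\]
Starting from $(\theta,\theta)$, move the shares of the two parts in the direction $(\delta',\delta'')$ until one of them equals $0$ or $1$. Add that part to $A$ if its share is $1$, and to $C$ if its share is $0$. The other part and its share become the new $B$ and $\theta$.
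\medskip

\noindent
\emph{Step~3:} If $\theta\geq w_1$, return $(A\cup B,C)$. Otherwise, return $(A,B\cup C)$.
\end{framed}

\begin{theorem}
\label{thm:two}
For two agents with additive utilities and arbitrary weights, Algorithm~3 returns a WEF1 allocation using at most $2\lceil\log_2m\rceil+2$ queries.
\end{theorem}

\begin{proof}
The direction in Step~2 exists: take a nonzero solution of the equation, and reverse its sign if necessary. Moving in this direction preserves \eqref{eq:two}, which holds with equality after Step~1. There are at most $\lceil\log_2m\rceil$ iterations, and each of them only needs to query $u_1(B')$ and $u_2(B')$.

Let $B=\{g\}$ in Step~3. Suppose first that $\theta\geq w_1$. Then $u_1(A\cup B)\geq w_1$ and $u_1(C)\leq w_2$, so the WEF1 condition holds for $a_1$. For $a_2$, inequality \eqref{eq:two} gives $u_2(A)\leq w_1(1-u_2(g))$, and hence $u_2(C)\geq w_2(1-u_2(g))$. Thus $u_2(C)/w_2\geq u_2(A)/w_1$, as required.

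If instead $\theta<w_1$, then $u_2(A)\leq w_1$ and $u_2(B\cup C)\geq w_2$, so the condition holds for $a_2$. For $a_1$, inequality \eqref{eq:two} gives $u_1(A)\geq w_1(1-u_1(g))$, and hence $u_1(C)\leq w_2(1-u_1(g))$. Thus $u_1(A)/w_1\geq u_1(C)/w_2$.
\end{proof}

This is asymptotically optimal, since $\Omega(\log m)$ queries are necessary already for equal weights \citep{OPS21}.

\subsection{Four or More Agents}

In the instance below, an agent of small weight has to receive two goods. One of three agents of large weight necessarily likes both of them, and can be compensated only by a bundle that is much better than a typical bundle of its size. Such a bundle cannot be found without learning a lot about the utilities.

\begin{theorem}
\label{thm:four}
Let $n\geq4$ and $m>10n$. There are weights for which every randomized algorithm that returns a WEF1 allocation with probability at least $1/2$ for all binary utilities makes $\Omega(m/\log m)$ queries in the worst case.
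\end{theorem}

\begin{proof}
Agents $a_1,a_2,a_3$ are \emph{heavy} and have weight $0.3m$. All other agents are \emph{light}: they have weight $1$, and utility $1$ for every good. Each good independently receives a uniformly random \emph{type} in $\{1,2,3\}$. The heavy agent $a_i$ has utility $0$ for the goods of type $i$, and utility $1$ for all other goods.

Fix an allocation $(G_1,\dots,G_n)$. By Hoeffding's inequality and a union bound, with probability at least $1-18e^{-m/1250}$ we have
\begin{equation}
\label{eq:typical}
\left|u_i(G_j)-\tfrac23|G_j|\right|\leq0.02m\qquad\text{for all }i,j\in\{1,2,3\}.
\end{equation}
We claim that the allocation is not WEF1 when \eqref{eq:typical} holds. Suppose that it is.

\begin{itemize}
\item \emph{Case~1}: Every light agent has at most one good. Then some heavy agent has at least $(m-n+3)/3>0.3m+1$ goods. Even after one of them is removed, a light agent's utility for this bundle, divided by $0.3m$, exceeds $1$. This violates WEF1.

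\item \emph{Case~2}: Some light agent has at least two goods. Choose two of them, and let $i\in\{1,2,3\}$ be the type of neither. After any one good is removed, $a_i$ still has utility at least $1$ for this agent's bundle, so WEF1 forces $u_i(G_i)\geq0.3m$. By \eqref{eq:typical}, $|G_i|\geq0.42m$, so another heavy agent $a_k$ has $|G_k|\leq0.29m$. Using \eqref{eq:typical} again, we get $u_k(G_k)<0.22m$ and $u_k(G_i)\geq0.26m$. Since $m>40$, these differ by more than $1$. As $a_i$ and $a_k$ have the same weight, this violates WEF1.
\end{itemize}

Thus each fixed allocation is WEF1 with probability at most $18e^{-m/1250}$. Now consider an algorithm that makes at most $q$ queries, and fix its random choices. Every answer lies in $\{0,1,\dots,m\}$, so the algorithm has at most $(m+1)^q$ possible outputs. The probability that any of them is WEF1 is at most $18(m+1)^qe^{-m/1250}$. Averaging over the random choices, this quantity must be at least $1/2$, which gives $q\geq(m/1250-\ln36)/\ln(m+1)$.
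\end{proof}

For binary utilities and any fixed $n\geq4$, the bound is tight. Indeed, an unknown subset of an $m$-element set can be determined from the sizes of its intersections with $O(m/\log m)$ sets \citep{Lin65,CM66}, so this many queries reveal a binary utility function completely.

\section{Conclusion}

We have shown that for additive utilities, the deterministic query complexity of EF1 is $n^2$ up to factors polylogarithmic in $m$. With unequal entitlements the picture is different: logarithmically many queries suffice for two agents, but almost linearly many are needed for four.

Several questions remain. The logarithmic factors in Theorem~\ref{thm:upper} are far too large for practical use, and we do not know whether $O(n^2\log m)$ queries suffice. Our lower bound does not cover randomized algorithms that may err, which could conceivably be subquadratic. It would also be interesting to obtain a nearly quadratic bound for arbitrary monotonic utilities. Section~\ref{sec:lanes} already holds at that level of generality, and the missing piece is a substitute for Lemma~\ref{lem:combine}. For WEF1, we leave open the case of three agents, as well as the case in which the ratios between the weights are bounded, since the proof of Theorem~\ref{thm:four} uses weights that differ by a factor proportional to $m$.

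\end{document}
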